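# Meyer's inequalities and Riesz transforms on Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We establish Meyer's inequalities of every order in $L^p$, $1<p<\infty$, for the heat kernel measure of a sub-Laplacian on any noncompact connected Lie group. The associated Riesz transforms are of weak type $(1,1)$ exactly when their order is one or two. The same dichotomy holds for sub-Laplacians with drift. On Heisenberg groups this decides the second order case, which was left open by Li and Sjögren.

## 1. Introduction

This paper extends two theorems of Gaussian harmonic analysis to noncompact connected Lie groups. Let $\gamma$ be the Gaussian measure on $\mathbb R^n$ and $\mathcal L=\nabla^*\nabla$ the Ornstein–Uhlenbeck operator. The first theorem is Meyer's equivalence of norms [Me],
$$
\|(I+\mathcal L)^{k/2}f\|_{L^p(\gamma)}\approx \|f\|_{L^p(\gamma)}+\|\nabla^k f\|_{L^p(\gamma)},\qquad k\ge 1,\quad 1<p<\infty. \tag{1.1}
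$$
The second [FGS, FS, GMST] says that the endpoint estimate
$$
\gamma\{|\nabla^k\mathcal L^{-k/2}f|>\alpha\}\le C\alpha^{-1}\|f\|_{L^1(\gamma)} \tag{1.2}
$$
holds for all $\alpha>0$ and all $f$ of mean zero if and only if $k\le2$.

On a Lie group with a sub-Laplacian, $\gamma$ is replaced by the heat kernel measure and $\nabla$ by the horizontal gradient. The resulting operator was studied in [BHT, LP]. The usual approaches to (1.1) rely on Mehler's formula, on commutation relations or on a lower curvature bound [Ba], none of which is available here. Perturbative methods [MPRS, WZ] require the second derivatives of the log-density to be controlled by its gradient. The comparison of the two norms for probability measures on nilpotent groups is taken up in [BWZ], where the failure of such a condition is pointed out. For instance, the horizontal gradient of the Heisenberg heat kernel vanishes on the whole centre.

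The general theorem of [CJLL] gives $\|\nabla f\|_p\lesssim\|\mathcal L^{1/2}f\|_p$ for $1<p\le2$. As far as we know, however, (1.1) was open even on the three-dimensional Heisenberg group. We prove it for all $k$ and $p$ on every noncompact connected Lie group, unimodular or not (Theorem 4.1). Unlike Meyer's constants, ours are not claimed to be independent of the dimension.

The closest earlier work is that of Baudoin and Yang [BY]. They estimate the first logarithmic derivatives of the heat kernel and deduce a weighted Poincaré inequality for $\gamma$, of the kind called a $U$-bound in [HZ]. We estimate derivatives of all orders, and use the $U$-bound to control the drift of $\mathcal L$ without any smallness assumption.

We then show that (1.2) holds on each of these groups if and only if $k\le 2$ (Theorem 5.1). The case $k=1$ is contained in [CJLL], which develops the obstacle method of [OSS]. For $k=2$ we combine (1.1) with a decomposition of Brézis–Strauss type [BS]. The failure for $k\ge3$ is obtained without any formula for the kernels.

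As a further application, we obtain the same dichotomy for sub-Laplacians with drift, whose $L^p$ theory goes back to [LM]. On Heisenberg groups, Li and Sjögren [LS] proved the weak type $(1,1)$ for $k=1$ and disproved it for $k\geq3$. The case $k=2$ is recorded as open in [GG]. Applications of the Brézis–Strauss decomposition are also the subject of the recent preprint [BSD]. We have not consulted its full text, and it may overlap with this last case.

## 2. Setting and Preliminaries

Throughout, $G$ is a noncompact connected Lie group with identity $e$ and right Haar measure $\rho$. The modular function $\delta$ is such that $\lambda=\delta\rho$ is a left Haar measure. We fix linearly independent left-invariant vector fields $X_1,\dots,X_\ell$ which generate the Lie algebra. Let $d$ be their Carnot–Carathéodory distance, $|x|=d(e,x)$ and $B_r=\{|x|<r\}$. Balls are relatively compact. If $Q$ is the local dimension, then [VSC]
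$$
\rho(B_r)\le Cr^Qe^{Cr},\qquad \delta(x)^{\pm1}\le e^{C|x|}. \tag{2.1}
$$

For a word $J=(j_1,\dots,j_k)$ we put $|J|=k$ and $X_J=X_{j_1}\cdots X_{j_k}$. We write $\nabla^kf=(X_Jf)_{|J|=k}$ and $\nabla=\nabla^1$. Unless otherwise stated, the constants $c,C$ and those implicit in $\lesssim$ and $\approx$ may depend on the group, the vector fields, the exponents and the orders of differentiation.

We shall need the local Poincaré inequality of Bruno, Peloso and Vallarino [BPV, Theorem 3.1]. If $B=B_R$ and $f_B$ is the $\rho$-average of $f\in C^\infty(G)$ on $B$, then
$$
\|f-f_B\|_{L^p(B,\rho)}\le C_R\|\nabla f\|_{L^p(B,\rho)},\qquad 1\le p<\infty, \tag{2.2}
$$
with $C_R$ independent of $p$.

Let $\Delta=-\sum_jX_j^2$. The kernel of $e^{-t\Delta}$ with respect to $\rho$ is symmetric and has the form
$$
H_t(x,y)=\delta(x)\,h_t(x^{-1}y),
$$
where $\int h_t\,d\rho=1$ and $\partial_th_t=-\Delta h_t$. There are constants $0<a\le b$ such that, for $0<t\le2$ and every word $J$,
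$$
h_t(x)\ge c\,t^{-Q/2}e^{-b|x|^2/t},\qquad |X_Jh_t(x)|\le C_J\,t^{-(Q+|J|)/2}e^{-a|x|^2/t}; \tag{2.3}
$$
see [Ro, Chapter IV], [VSC] and [BPTV, Lemma 2.3].

Fix $0\le\varphi\in C_c^\infty(B_1)$ with $\int\varphi\,d\lambda=1$, and set
$$
w(x)=2+\int_G|z|\,\varphi(x^{-1}z)\,d\lambda(z).
$$
Then $1+|x|\le w(x)\le3+|x|$. Moreover $X_Jw$ is bounded for $|J|\geq1$, as one sees by replacing $|z|$ with $|z|-|x_0|$ before differentiating at $x_0$.

Let $\zeta$ be a smooth nonincreasing function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put
$$
\eta_i=\zeta(2^{-i}w),\qquad \phi_i=\eta_i-\eta_{i-1},\qquad \psi_i=\eta_{i+1}-\eta_{i-2}.
$$
These functions have compact support, and their derivatives $X_J$ are bounded uniformly in $i$. We have $\sum_{i\ge0}\phi_i=1$ and $\psi_i\phi_i=\phi_i$. Also $2^{i-1}\le w\le2^{i+1}$ on $\operatorname{supp}\phi_i$, and $w\approx2^i$ on $\operatorname{supp}\psi_i$.

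Let $\mu=M\rho$ with $M$ smooth and positive. The space $W^{k,p}(\mu)$ consists of the functions whose distributional derivatives satisfy
$$
\|f\|_{W^{k,p}(\mu)}=\sum_{j=0}^k\|\nabla^jf\|_{L^p(\mu)}<\infty .
$$
Multiplication by $\eta_i$ and mollification on the left show that $C_c^\infty(G)$ is dense in it when $p<\infty$. The form $\int|\nabla f|^2d\mu$ on $W^{1,2}(\mu)$ defines a self-adjoint realization of $\Delta-\nabla\log M\cdot\nabla$, with a symmetric sub-Markovian semigroup. We consider two cases.

* If $M=h_1$, we write $\gamma$ for the measure and $\mathcal L$ for the operator. Any other time $t$ reduces to this one on replacing $X_j$ with $\sqrt t\,X_j$.
* If $M=\chi$ is a continuous positive character, we write $\mu_\chi$ for the measure. The operator is the sub-Laplacian with drift $\Delta_\chi=\Delta-\sum_j(X_j\chi)(e)X_j$.

Let $\operatorname{Dom}_p$ denote domains in $L^p$, where $1<p<\infty$. By [BPTV, Proposition 3.3], with equivalent norms,
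$$
\operatorname{Dom}_p\big((I+\Delta_\chi)^{k/2}\big)=W^{k,p}(\mu_\chi). \tag{2.4}
$$

Suppose that $e^{-tA}$ is a symmetric sub-Markovian semigroup. Cowling's theorem [Co] gives $\|F(A)\|_{p\to p}\le C_p\sup|F|$ for every $F$ bounded and continuous on the closed right half-plane and holomorphic inside. In particular $I+A$ has bounded imaginary powers. Hence, by [Tr, 1.15.3],
$$
\big[L^p,\operatorname{Dom}_p((I+A)^\beta)\big]_\theta=\operatorname{Dom}_p\big((I+A)^{\theta\beta}\big),\qquad \beta>0,\quad 0<\theta<1. \tag{2.5}
$$
We also use the standard equivalence $\|(I+A)^\beta f\|_p\approx\|f\|_p+\|A^\beta f\|_p$.

**Lemma 2.1.** *Let $1<p<\infty$ and $g\in W^{k,p}(\rho)$. Uniformly in $\kappa\ge1$,*
$$
\|(\kappa^2+\Delta)^{k/2}g\|_{L^p(\rho)}\approx\sum_{j=0}^k\kappa^{k-j}\|\nabla^jg\|_{L^p(\rho)}, \tag{2.6}
$$
*and, for every $\varepsilon>0$,*
$$
\sum_{j<k}\kappa^{k-j}\|\nabla^jg\|_{L^p(\rho)}\le\varepsilon\|g\|_{W^{k,p}(\rho)}+C_\varepsilon\,\kappa^k\|g\|_{L^p(\rho)}. \tag{2.7}
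$$

*Proof.* For $0\le j\le k$ the functions
$$
\frac{\kappa^{k-j}(1+z)^{j/2}}{(\kappa^2+z)^{k/2}},\qquad \frac{(\kappa^2+z)^{k/2}}{(\kappa+(1+z)^{1/2})^k}
$$
are bounded by $1$ in the right half-plane. Cowling's theorem, the binomial formula and (2.4) with $\chi=1$ give (2.6). By (2.4) and (2.5),
$$
\|\nabla^jg\|_{L^p(\rho)}\lesssim\|g\|_{W^{k,p}(\rho)}^{j/k}\|g\|_{L^p(\rho)}^{1-j/k},
$$
and (2.7) follows from Young's inequality. ∎

## 3. A Hardy inequality for the heat kernel measure

In this section and the next, $\|\cdot\|_p$ is the norm of $L^p(\gamma)$ and $\|\cdot\|_{k,p}$ is that of $W^{k,p}=W^{k,p}(\gamma)$. We put $\Pi f=f-\int f\,d\gamma$.

**Theorem 3.1.** *For every word $J$,*
$$
|X_Jh_1|\le C_J\,w^{|J|}h_1. \tag{3.1}
$$
*If $k\ge1$, $1\le p<\infty$ and $f\in W^{k,p}$, then*
$$
\sum_{j=0}^k\|w^{k-j}\nabla^jf\|_p\le C\big(\|\nabla^kf\|_p+\|f\|_p\big) \tag{3.2}
$$
*and*
$$
\|\Pi f\|_p\le C\|\nabla f\|_p. \tag{3.3}
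$$
*For $p\in[1,2]$ the constants can be chosen independent of $p$.*

The first order statements are essentially those of [BY, Section 4], where bridge measures are also used. We include a direct proof from (2.3) which covers all orders. It rests on a comparison of the heat kernel at nearby times.

**Lemma 3.2.** *For all $x\in G$ and $0\le\sigma\le1$,*
$$
c\,e^{c\sigma|x|^2}\le\frac{h_{1+\sigma}(x)}{h_1(x)}\le C\,e^{C\sigma|x|^2}.
$$

*Proof.* We may assume $\sigma>0$. Let $t\in[1,2]$, let $n\geq1$ be an integer, and put $s=t/n$. On the chains $z_0=e,z_1,\dots,z_{n-1},z_n=x$ consider the probability density
$$
h_t(x)^{-1}\prod_{i=1}^nH_s(z_{i-1},z_i)
$$
with respect to $\rho^{\otimes(n-1)}$. Write $\mathbb E$ for the expectation, and set
$$
D=\frac1n\sum_{i=1}^n\frac{d(z_{i-1},z_i)^2}{s}.
$$
We claim that, uniformly in $t$, $n$ and $x$,
$$
\frac{|x|^2}{2n}\le\mathbb ED\le C\Big(1+\frac{|x|^2}{n}\Big). \tag{3.4}
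$$

The lower bound follows from the triangle and Cauchy–Schwarz inequalities. For the upper bound, consider the symmetric kernel $K(y,z)=H_s(y,z)e^{a\,d(y,z)^2/(2s)}$. By (2.1) and (2.3),
$$
\int_GK(y,z)\,d\rho(z)=\int_Gh_s(u)e^{a|u|^2/(2s)}d\rho(u)\le C,\qquad K(y,x)\le C\delta(x)s^{-Q/2}.
$$
We use the second estimate for the last step of the chain and the first for the other steps. This gives
$$
\mathbb E\,e^{anD/2}\le C^n\,\delta(x)\,n^{Q/2}\,h_t(x)^{-1}\le e^{C(n+|x|^2)},
$$
and Jensen's inequality completes the proof of (3.4).

Put $\Lambda=2b/a\ge2$, and let $s'\in[s/2,2\Lambda s]$ with $s'\le2$. By the semigroup property and (2.3), for each $i$,
$$
\frac{h_{t-s+s'}(x)}{h_t(x)}=\mathbb E\,\frac{H_{s'}(z_{i-1},z_i)}{H_s(z_{i-1},z_i)}\ge c\,\mathbb E\exp\Big[\Big(a-\frac{bs}{s'}\Big)\frac{d(z_{i-1},z_i)^2}{s}\Big].
$$
Averaging over $i$ and using Jensen's inequality again, we obtain
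$$
\frac{h_{t-s+s'}(x)}{h_t(x)}\ge c\exp\Big[\Big(a-\frac{bs}{s'}\Big)\mathbb ED\Big]. \tag{3.5}
$$

Choose first $t=1$, $n=\lceil\Lambda/\sigma\rceil$ and $s'=s+\sigma$. Then $\Lambda\le n\sigma\le\Lambda+1$, so that $\Lambda\le s'/s\le2\Lambda$ and $a-bs/s'\ge a/2$. The lower bound of the lemma follows from (3.4) and (3.5).

Choose next $t=1+\sigma$, $n=\lfloor t/(2\sigma)\rfloor\geq1$ and $s'=s-\sigma$. Then $s/2\le s'\le s$ and $1/n\le4\sigma$. Now (3.4) and (3.5) give $h_1(x)/h_{1+\sigma}(x)\ge c\,e^{-C\sigma|x|^2}$. ∎

*Proof of Theorem 3.1.* With $\Lambda$ as above, (2.3) implies $|X_Jh_s|\lesssim s^{-|J|/2}h_{\Lambda s}$ for $0<s\le1/\Lambda$. Differentiating the identity
$$
h_{1+\sigma}(x)=\int_G h_{1+\sigma-s}(y)H_s(y,x)\,d\rho(y),
$$
we get $|X_Jh_{1+\sigma}(x)|\lesssim s^{-|J|/2}h_{1+\sigma+(\Lambda-1)s}(x)$. We now take $s=1/(2\Lambda w(x)^2)$. Lemma 3.2 yields
$$
|X_Jh_{1+\sigma}(x)|\lesssim w(x)^{|J|}e^{C\sigma|x|^2}h_1(x),\qquad0\le\sigma\le\tfrac12. \tag{3.6}
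$$
The case $\sigma=0$ is (3.1).

Next we show that, for every compactly supported Lipschitz function $F\ge0$,
$$
\int_G wF\,d\gamma\le C\int_G(|\nabla F|+F)\,d\gamma. \tag{3.7}
$$
Let $\sigma_i=N4^{-i}$, where $N$ is a constant. For all large $i$ we have $\sigma_i\le1/2$, and $N/16\le\sigma_i|x|^2\le4N$ on $\operatorname{supp}\phi_i$. By Lemma 3.2 we can fix $N$ so that $h_{1+\sigma_i}\ge2h_1$ on that set. By (3.6) we also have $|\nabla h_{1+\sigma}|\lesssim2^ih_1$ there, for $0\le\sigma\le\sigma_i$. The heat equation then gives
$$
\begin{aligned}
\int_G\phi_iF\,d\gamma&\le\int_G\phi_iF\,(h_{1+\sigma_i}-h_1)\,d\rho\\
&=-\int_0^{\sigma_i}\!\!\int_G\nabla(\phi_iF)\cdot\nabla h_{1+\sigma}\,d\rho\,d\sigma\lesssim2^{-i}\int_G|\nabla(\phi_iF)|\,d\gamma .
\end{aligned}
$$
Multiply by $2^i$ and sum. Since $w$ is bounded on the supports of the finitely many remaining $\phi_i$, (3.7) follows.

Let $f\in C_c^\infty(G)$ and let $m\ge0$ be real. Applying (3.7) to $F=w^{(m+1)p-1}|f|^p$, we find
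$$
\int_G(w^{m+1}|f|)^p\,d\gamma\le C_1\int_G(w^{m+1}|f|)^{p-1}\,w^m(|\nabla f|+|f|)\,d\gamma.
$$
By Hölder's inequality,
$$
\|w^{m+1}f\|_p\le C_1\big(\|w^m\nabla f\|_p+\|w^mf\|_p\big). \tag{3.8}
$$
A single $C_1\geq1$ works when $m$ and $p$ range over bounded sets.

We treat the last term by absorption at infinity and a local Poincaré inequality, as in [BBCG] and [BPV, Theorem 4.1]. Outside $B=B_{2C_1}$ we have $C_1w^m\le w^{m+1}/2$, so
$$
\|w^{m+1}f\|_p\lesssim\|w^m\nabla f\|_p+\|\mathbf 1_Bf\|_p .
$$
Put $\langle f\rangle=\int f\varphi\,d\lambda$. Then $|f_B-\langle f\rangle|\lesssim\|f-f_B\|_{L^1(B,\rho)}$, and $h_1\approx1$ on $B$. Hence (2.2) gives
$$
\|w^{m+1}f\|_p\lesssim\|w^m\nabla f\|_p+|\langle f\rangle|, \tag{3.9}
$$
with the same uniformity in $m$ and $p$.

Apply (3.9) to $X_Jf$, with $|J|=j<k$ and $m=k-j-1$. Integration by parts shows that $|\langle X_Jf\rangle|\lesssim\|f\|_1\le\|f\|_p$. Therefore
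$$
\|w^{k-j}\nabla^jf\|_p\lesssim\|w^{k-j-1}\nabla^{j+1}f\|_p+\|f\|_p .
$$
Iteration proves (3.2) on $C_c^\infty(G)$. It extends to $W^{k,p}$ by density and Fatou's lemma.

Likewise (3.9) with $m=0$ extends to $W^{1,p}$, which contains the constants. Applying it to $f-\langle f\rangle$ and using $\|\Pi f\|_p\le2\|f-\langle f\rangle\|_p$, we get (3.3). ∎

## 4. Meyer's inequalities on Lie groups

We come to the main result.

**Theorem 4.1.** *Let $k\geq1$ and $1<p<\infty$. Then $\operatorname{Dom}_p((I+\mathcal L)^{k/2})=W^{k,p}$, and on this space*
$$
\|(I+\mathcal L)^{k/2}f\|_p\approx\|f\|_p+\|\nabla^kf\|_p .
$$

Even orders will follow from an a priori estimate, and odd orders from interpolation. By (3.1) and the chain rule, for $\beta\in\mathbb R$ and $|J|\ge1$,
$$
|X_J(h_1^\beta)|\lesssim w^{|J|}h_1^\beta,\qquad|X_J\log h_1|\lesssim w^{|J|}. \tag{4.1}
$$
Together with (3.2), this shows that the differential operator $\mathcal L$ is bounded from $W^{k+2,p}$ to $W^{k,p}$ for every $k\geq0$.

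Fix $p\in(1,\infty)$. On $\ell^p(\mathbb N_0;L^p(\rho))$ consider the operator $\mathcal A(g_i)_i=((4^i+\Delta)g_i)_i$, and let $E_k$ be the domain of $\mathcal A^{k/2}$. By (2.6),
$$
\|(g_i)_i\|_{E_k}^p\approx\sum_{i\ge0}\sum_{j=0}^k\big(2^{i(k-j)}\|\nabla^jg_i\|_{L^p(\rho)}\big)^p .
$$
The semigroup $e^{-t(\mathcal A-I)}$ is symmetric and sub-Markovian on $G\times\mathbb N_0$. Thus $[E_0,E_{2k}]_{1/2}=E_k$ by (2.5). Define
$$
\omega_i=\phi_ih_1^{1/p},\qquad Sf=(\omega_if)_{i\ge0},\qquad T(g_i)_i=\sum_{i\ge0}\psi_ih_1^{-1/p}g_i ,
$$
so that $TSf=f$.

**Lemma 4.2.** *For every $k\geq0$ the maps $S\colon W^{k,p}\to E_k$ and $T\colon E_k\to W^{k,p}$ are bounded. Consequently $[L^p(\gamma),W^{2k,p}]_{1/2}=W^{k,p}$.*

*Proof.* The Leibniz rule and (4.1) give
$$
|\nabla^m(\omega_if)|\lesssim\mathbf 1_{\operatorname{supp}\phi_i}\,h_1^{1/p}\sum_{j\le m}w^{m-j}|\nabla^jf|
$$
and
$$
h_1^{1/p}\,|\nabla^m(\psi_ih_1^{-1/p}g_i)|\lesssim\mathbf 1_{\operatorname{supp}\psi_i}\sum_{j\le m}2^{i(m-j)}|\nabla^jg_i|. \tag{4.2}
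$$
The supports have bounded overlap, and $w\approx2^i$ on them. Hence $T$ is bounded, and so is $S$ by (3.2).

By interpolation, $S$ maps $[L^p(\gamma),W^{2k,p}]_{1/2}$ into $E_k$, and $T$ maps $E_k$ into $[L^p(\gamma),W^{2k,p}]_{1/2}$. The identity $TS=I$ gives both inclusions. ∎

The next lemma gains two powers of $w$ from one application of $\mathcal L$. The test function is a customary one for operators with unbounded coefficients, cf. [MPRS]. Here (3.8) takes the place of a pointwise condition on the drift.

**Lemma 4.3.** *For $m\ge0$ and $f\in C_c^\infty(G)$,*
$$
\|w^{m+2}f\|_p\lesssim\|w^m\mathcal Lf\|_p+\|f\|_p .
$$

*Proof.* We may take $f$ real. Put $\beta=(m+2)p-2>0$, $f_\varepsilon=(f^2+\varepsilon^2)^{1/2}$ and
$$
\mathcal E_\varepsilon=\int_Gw^\beta f_\varepsilon^{p-2}|\nabla f|^2\,d\gamma .
$$
We have $\nabla(ff_\varepsilon^{p-2})\cdot\nabla f\ge\min(1,p-1)f_\varepsilon^{p-2}|\nabla f|^2$ and $|\nabla w^\beta|\lesssim w^\beta$. Integration by parts therefore gives
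$$
\int_G(\mathcal Lf)\,w^\beta ff_\varepsilon^{p-2}\,d\gamma\ge c\,\mathcal E_\varepsilon-C\int_Gw^\beta|f|f_\varepsilon^{p-2}|\nabla f|\,d\gamma .
$$
By the Cauchy–Schwarz inequality,
$$
\mathcal E_\varepsilon\lesssim\int_Gw^\beta|f|f_\varepsilon^{p-2}\,(|\mathcal Lf|+|f|)\,d\gamma .
$$

The function $g_\varepsilon=f_\varepsilon^{p/2}-\varepsilon^{p/2}$ belongs to $C_c^\infty(G)$ and satisfies $|\nabla g_\varepsilon|^2\lesssim f_\varepsilon^{p-2}|\nabla f|^2$. Inequality (3.8), with exponent $2$ and with $\beta/2$ in place of $m$, yields
$$
\int_Gw^{\beta+2}g_\varepsilon^2\,d\gamma\lesssim\mathcal E_\varepsilon+\int_Gw^\beta g_\varepsilon^2\,d\gamma .
$$
No constant depends on $\varepsilon$. By dominated convergence as $\varepsilon\to0$,
$$
\int_Gw^{(m+2)p}|f|^p\,d\gamma\lesssim\int_Gw^\beta|f|^{p-1}(|\mathcal Lf|+|f|)\,d\gamma .
$$
Since $\beta=(m+2)(p-1)+m$, Hölder's inequality gives
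$$
\|w^{m+2}f\|_p\lesssim\|w^m\mathcal Lf\|_p+\|w^mf\|_p.
$$
We conclude by using $w^m\le\tau w^{m+2}+C_\tau$ with $\tau$ small. ∎

**Lemma 4.4.** *For $k\ge0$ and $f\in W^{k+2,p}$,*
$$
\|f\|_{k+2,p}\lesssim\|\mathcal Lf\|_{k,p}+\|f\|_p .
$$

*Proof.* By density we may assume $f\in C_c^\infty(G)$. Let $n=k+2$ and $g_i=\omega_if$, and set
$$
U=\Big(\sum_i\|g_i\|_{W^{n,p}(\rho)}^p\Big)^{1/p},\qquad V=\sum_{j<n}\|w^{n-j}\nabla^jf\|_p .
$$
Both quantities are finite. A computation shows that
$$
(I+\Delta)g_i=\omega_i\mathcal Lf+(\omega_i\nabla\log h_1-2\nabla\omega_i)\cdot\nabla f+(\omega_i+\Delta\omega_i)f .
$$
By (4.1), the derivatives of order at most $k$ of the last two terms are bounded by a constant times
$$
\mathbf 1_{\operatorname{supp}\phi_i}\,h_1^{1/p}\sum_{j<n}w^{n-j}|\nabla^jf|.
$$
Moreover $\|g_i\|_{W^{n,p}(\rho)}\approx\|(I+\Delta)g_i\|_{W^{k,p}(\rho)}$ by (2.4). Using the boundedness of $S$ for the first term, we obtain
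$$
U\lesssim\|\mathcal Lf\|_{k,p}+V .
$$

On the other hand $f=T(g_i)_i$. Hence (4.2), and (2.7) with $\kappa=2^i$, give for every $\varepsilon>0$
$$
V\le\varepsilon U+C_\varepsilon\|w^nf\|_p,\qquad\|f\|_{n,p}\lesssim U+\|w^nf\|_p .
$$
Taking $\varepsilon$ small, we find $\|f\|_{n,p}\lesssim\|\mathcal Lf\|_{k,p}+\|w^nf\|_p$. Finally, Lemma 4.3 and (3.2) give
$$
\|w^nf\|_p\lesssim\|w^k\mathcal Lf\|_p+\|f\|_p\lesssim\|\mathcal Lf\|_{k,p}+\|f\|_p .
$$
This proves the lemma. ∎

*Proof of Theorem 4.1.* Let $F\in C_c^\infty(G)$ be real and $u=(I+\mathcal L)^{-1}F$. Then $u$ is bounded and belongs to $W^{1,2}$. It is smooth by Hörmander's theorem. We first show that $u\in W^{k,q}$ for all $k$ and all $q<\infty$.

The functions $u_i=\eta_iu\in C_c^\infty(G)$ satisfy
$$
\mathcal Lu_i=\eta_i(F-u)-2\nabla\eta_i\cdot\nabla u+u\,\mathcal L\eta_i ,
$$
and $|X_J\mathcal L\eta_i|\lesssim w^{|J|+1}$ uniformly in $i$. Lemma 4.4, (3.2) and Fatou's lemma therefore show that, for $k\geq 0$ and $1<q<\infty$,
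$$
u\in W^{k+1,q}\ \Longrightarrow\ \sup_i\|u_i\|_{k+2,q}<\infty\ \Longrightarrow\ u\in W^{k+2,q}. \tag{4.3}
$$

For real $f\in C_c^\infty(G)$ and $q\ge2$, integration by parts and (4.1) give
$$
\int_G|\nabla f|^{2q}d\gamma\lesssim\|f\|_\infty\int_G|\nabla f|^{2q-2}\big(|\nabla^2f|+w|\nabla f|\big)d\gamma .
$$
Hence $\|\nabla f\|_{2q}^2\lesssim\|f\|_\infty\|f\|_{2,q}$, by Hölder's inequality and (3.2). Applying this to $u_i$ and using (4.3), we see that $u\in W^{1,q}$ implies $u\in W^{1,2q}$. Starting from $q=2$, and recalling that $\gamma$ is finite, we get $u\in W^{1,q}$ for all $q<\infty$. Then (4.3) gives all higher orders.

Lemma 4.4 now applies to $u$ and yields
$$
\|u\|_{k+2,p}\lesssim\|F\|_{k,p}+\|u\|_{k,p}.
$$
Since $\|u\|_p\le\|F\|_p$, induction on $k$ gives $\|u\|_{k+2,p}\lesssim\|F\|_{k,p}$. By density, $(I+\mathcal L)^{-1}$ maps $W^{k,p}$ boundedly into $W^{k+2,p}$ for every $k\geq0$. Thus $\operatorname{Dom}_p((I+\mathcal L)^k)$ embeds in $W^{2k,p}$.

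Conversely, $(I+\mathcal L)^k$ is closed in $L^p(\gamma)$, and $\|(I+\mathcal L)^kf\|_p\lesssim\|f\|_{2k,p}$ on $C_c^\infty(G)$. So the two spaces coincide. By (2.5) and Lemma 4.2,
$$
\operatorname{Dom}_p\big((I+\mathcal L)^{k/2}\big)=[L^p(\gamma),W^{2k,p}]_{1/2}=W^{k,p}
$$
with equivalent norms. Lastly, $\|f\|_{k,p}\approx\|f\|_p+\|\nabla^kf\|_p$ by (3.2). ∎

**Corollary 4.5.** *For all $k\ge1$ and $1<p<\infty$, the Riesz transform $\nabla^k\mathcal L^{-k/2}\Pi$ is bounded on $L^p(\gamma)$, and*
$$
\|\mathcal L^{k/2}f\|_p\approx\sum_{j=1}^k\|\nabla^jf\|_p,\qquad f\in W^{k,p}.
$$

*Proof.* By (3.3), $\|e^{-t\mathcal L}\Pi\|_{2\to2}\le e^{-ct}$. Interpolation with the trivial bounds on $L^1$ and $L^\infty$ gives exponential decay on $L^p(\gamma)$. Hence
$$
\mathcal L^{-k/2}\Pi=\frac1{\Gamma(k/2)}\int_0^\infty t^{k/2-1}e^{-t\mathcal L}\Pi\,dt
$$
is bounded on $L^p(\gamma)$. Consequently, by Theorem 4.1,
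$$
\|\mathcal L^{k/2}f\|_p\approx\|(I+\mathcal L)^{k/2}\Pi f\|_p\approx\|\Pi f\|_{k,p}.
$$
Both assertions follow, in view of (3.3). ∎

## 5. Weak type (1,1) estimates

In this last section, $(\mu,A)$ is one of the following pairs:

* **(a)** $(\gamma,\mathcal L)$, with $\Pi$ as above;
* **(b)** $(\mu_\chi,\Delta_\chi)$, where $\chi\ne1$ or $G$ is nonamenable, with $\Pi=I$.

Norms are now taken with respect to $\mu$, and $R_k=\nabla^kA^{-k/2}\Pi$.

In case (b), every compactly supported Lipschitz function $F\geq0$ satisfies $\|F\|_1\le C\|\nabla F\|_1$. Indeed, if $\chi\ne1$, then $(X_j\chi)(e)\neq0$ for some $j$, and
$$
\int_G X_jF\,d\mu_\chi=-(X_j\chi)(e)\int_G F\,d\mu_\chi.
$$
If $\chi=1$, the failure of Reiter's condition gives $R,c>0$, independent of $F$, such that
$$
c\|F\|_1\le\sup_{y\in B_R}\|F(\cdot\,y)-F\|_1.
$$
Integration along a geodesic from $e$ to $y$ bounds the right-hand side by $R\|\nabla F\|_1$.

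Taking $F=|f|^p$, we obtain in case (b)
$$
\|f\|_p\le Cp\,\|\nabla f\|_p,\qquad f\in W^{1,p}(\mu_\chi), \tag{5.1}
$$
with $C$ independent of $p$. In particular $A$ has a spectral gap. By (2.4) and the argument of Corollary 4.5, $A^{-k/2}$ and $R_k$ are bounded on $L^p(\mu_\chi)$ for $1<p<\infty$.

**Theorem 5.1.** *In both cases (a) and (b), $R_k$ is of weak type $(1,1)$ with respect to $\mu$ if and only if $k\le2$.*

Thus for each $k\ge3$ at least one of the operators $X_JA^{-k/2}\Pi$ with $|J|=k$ fails to be of weak type $(1,1)$.

The positive part uses the obstacle decomposition of [BS, OSS, CJLL]. We claim no novelty for it, and give a short proof of the form that we need.

**Lemma 5.2.** *Let $k\in\{1,2\}$, $0\le f\in L^1\cap L^2$ and $\alpha>0$. In case (a), assume also that $\alpha\ge2\|f\|_1$. Then $f=g+A^{k/2}u$, where $u\in W^{k,2}(\mu)$ and*
$$
\|g\|_2^2\le\alpha\|f\|_1,\qquad\mu\{u\ne0\}\le\|f\|_1/\alpha .
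$$

*Proof.* Put $\mathcal B=A^{k/2}$. By subordination, $e^{-t\mathcal B}$ is symmetric and sub-Markovian. For $0<\varepsilon<1$, the map
$$
u\mapsto(\varepsilon+\varepsilon^{-1}+\mathcal B)^{-1}\big(f+\varepsilon^{-1}(u-\varepsilon\alpha)_+\big)
$$
is therefore a contraction, of ratio at most $(1+\varepsilon^2)^{-1}$, on the nonnegative cone of $L^1\cap L^2$. Let $u_\varepsilon$ be its fixed point and $g_\varepsilon=\min(u_\varepsilon/\varepsilon,\alpha)$. Then
$$
(\varepsilon+\mathcal B)u_\varepsilon=f-g_\varepsilon .
$$
Taking $L^1$ norms in the fixed point equation gives
$$
(\varepsilon+\varepsilon^{-1})\|u_\varepsilon\|_1\le\|f\|_1+\varepsilon^{-1}\|u_\varepsilon\|_1-\|g_\varepsilon\|_1 .
$$
Hence $\|g_\varepsilon\|_1\le\|f\|_1$, and so
$$
\|g_\varepsilon\|_2^2\le\alpha\|f\|_1,\qquad\mu\{u_\varepsilon>\varepsilon\alpha\}\le\|f\|_1/\alpha. \tag{5.2}
$$

By the spectral theorem, $\|\mathcal Bu_\varepsilon\|_2\le\|f-g_\varepsilon\|_2$, which is bounded in $\varepsilon$. The spectral gap then bounds $\|\Pi u_\varepsilon\|_2$. In case (a) the means of $u_\varepsilon$ are bounded as well, because $0\le u_\varepsilon\le\alpha$ on a set of measure at least $1/2$.

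Thus $(u_\varepsilon)$ is bounded in $\operatorname{Dom}_2(\mathcal B)=W^{k,2}(\mu)$. By Hörmander's subelliptic estimate and Rellich's theorem, it is precompact in $L^2_{\rm loc}$. Along a sequence $\varepsilon\to0$, therefore, $u_\varepsilon\to u\geq0$ almost everywhere and weakly in $\operatorname{Dom}_2(\mathcal B)$, while $g_\varepsilon\to g$ weakly in $L^2$. It follows that $f=g+\mathcal Bu$.

Since $\mathbf 1_{\{u>0\}}\le\liminf\mathbf 1_{\{u_\varepsilon>\varepsilon\alpha\}}$ almost everywhere, the required bounds follow from (5.2). ∎

*Proof of Theorem 5.1 for $k\le2$.* It is enough to consider $0\le f\in L^1\cap L^2$. In case (a) the estimate is trivial if $\alpha<2\|f\|_1$. Otherwise Lemma 5.2 applies and gives $R_kf=R_kg+\nabla^ku$.

If $v\in W^{1,2}(\mu)$, then $\nabla v=0$ almost everywhere on $\{v=0\}$. Applying this to $u$, and to each $X_ju$ when $k=2$, we see that $\nabla^ku=0$ almost everywhere on $\{u=0\}$. Since $R_k$ is bounded on $L^2$,
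$$
\mu\{|R_kf|>\alpha\}\le\mu\{u\neq0\}+\alpha^{-2}\|R_kg\|_2^2\lesssim\|f\|_1/\alpha .
$$
This is the weak type $(1,1)$ estimate. ∎

### 5.1. Growth of the norms as $p\to1$

If $R_k$ is of weak type $(1,1)$, then Marcinkiewicz interpolation with the $L^2$ bound gives $\|R_k\|_{p\to p}\le C(p-1)^{-1}$ for $1<p\le3/2$. The next result excludes this when $k\geq 3$, and so completes the proof of Theorem 5.1.

**Proposition 5.3.** *In both cases (a) and (b), for every $k\geq1$ there is $c>0$ such that*
$$
\|R_k\|_{p\to p}\ge c\,(p-1)^{-k/2}
$$
*for all $p>1$ sufficiently close to $1$.*

*Proof.* Let $1<p\le2$, $q=p/(p-1)$ and $N_p=\|R_k\|_{p\to p}$. In this proof no constant depends on $p$.

We use the following observation. If $0\le v\in\operatorname{Dom}_q(A)$ and $Av\le\theta v$, then
$$
e^{-tA}v\ge e^{-\theta t}v,\qquad t\ge0. \tag{5.3}
$$
Indeed, the derivative of $e^{\theta t}e^{-tA}v$ is $e^{\theta t}e^{-tA}(\theta v-Av)\ge0$.

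*Case (a).* Let $f\in L^2(\gamma)$ and $u=(I+\mathcal L)^{-k/2}f$, so that $\|u\|_p\le\|f\|_p$. The absolute values of the Taylor coefficients of $(1-z)^{1/2}$ sum to $2$. Hence
$$
\mathcal L^{1/2}(I+\mathcal L)^{-1/2}=\big(I-(I+\mathcal L)^{-1}\big)^{1/2}
$$
has norm at most $2$ on $L^p(\gamma)$. It follows that
$$
\|\nabla^ku\|_p=\|R_k\mathcal L^{k/2}u\|_p\le2^kN_p\|f\|_p.
$$
The constant in (3.2) is uniform for $p\le2$, so
$$
\Big|\int_Gf\,(I+\mathcal L)^{-k/2}(w^k)\,d\gamma\Big|=\Big|\int_Gw^ku\,d\gamma\Big|\le\|w^ku\|_p\lesssim(1+N_p)\|f\|_p .
$$
By duality, $\|(I+\mathcal L)^{-k/2}(w^k)\|_q\lesssim1+N_p$.

Now $w^k\in W^{2,q}(\gamma)$, and by (4.1) we have $\mathcal L(w^k)\le\theta w^k$ for some fixed $\theta>0$. Integrating (5.3) against $t^{k/2-1}e^{-t}\,dt$ gives
$$
(I+\mathcal L)^{-k/2}(w^k)\ge(1+\theta)^{-k/2}w^k.
$$
Thus $\|w^k\|_q\lesssim1+N_p$.

Since $G$ is noncompact, there is $x$ with $|x|=\sqrt q$. On $xB_1$ we have $w\ge\sqrt q$, and $\gamma(xB_1)\ge e^{-Cq}$ by (2.1) and (2.3). Therefore $q^{k/2}\lesssim\|w^k\|_q\lesssim1+N_p$, which proves the claim.

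*Case (b).* Applying (5.1) $k$ times gives $\|A^{-k/2}f\|_p\lesssim\|R_kf\|_p$. By duality,
$$
\|A^{-k/2}\|_{q\to q}\lesssim N_p.
$$
By (2.1) and the bound $\chi(x)\le e^{C|x|}$, we can fix $\kappa>0$ such that $e^{-\kappa w}\in L^1(\mu_\chi)$. The function $v=e^{-\kappa w/q}$ satisfies $|X_Jv|\lesssim v/q$ for $|J|=1,2$. Thus $v\in W^{2,q}(\mu_\chi)=\operatorname{Dom}_q(A)$ and $Av\le(C/q)v$.

Integrating (5.3) against $t^{k/2-1}\,dt$ gives $A^{-k/2}v\ge(q/C)^{k/2}v$. Hence $q^{k/2}\lesssim N_p$. ∎
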